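\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title{Integrability of the Brouwer degree at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U\subset\R^n$ be open and bounded with $d$-dimensional boundary, and let
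$u\in C^{0,\alpha}(U;\R^n)$ with $n\alpha>d$. The Brouwer degree $\deg(u,U,\cdot)$ is known to be
in $L^p$ for $1\le p<n\alpha/d$. We prove that it is in $L^p$ for $p=n\alpha/d$ if $U$ has finite
perimeter and $d=n-1$, or if $\partial U$ is Ahlfors $d$-regular. It then lies in the Lorentz
spaces $L^{p,q}$ for all $q>1$, but in general not in $L^{p,1}$. For an arbitrary $U$ whose
boundary is a null set, we show that the degree is in weak $L^p$ for all $u$ if and only if
$\chi_U\in B^{n-d}_{1,\infty}$. We also determine, with the exception of at most one pair, the
pairs $(\alpha,p)$ with $p>1$ for which the degree is always in $L^p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $U\subset\R^n$, $n\ge2$, be nonempty, open and bounded. If $U$ has Lipschitz boundary and
$u:\overline U\to\R^n$ is Lipschitz, then the Brouwer degree $\deg(u,U,\cdot)$ has bounded
variation, and the Sobolev embedding gives a form of the isoperimetric inequality,
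\begin{equation}\label{eq:iso}
\|\deg(u,U,\cdot)\|_{L^{n/(n-1)}}\le C(n)\Per(U)\,(\operatorname{Lip}u)^{n-1}.
\end{equation}
For H\"older maps and fractal boundaries, Olbermann \cite{O} proved that
$\deg(u,U,\cdot)\in L^p$ whenever $u\in C^{0,\alpha}$ and $1\le p<n\alpha/d$, where $d$ is the
box dimension of $\partial U$. He also gave examples in which the $L^p$ estimate fails for
$p>n\alpha/d$. The critical exponent $n\alpha/d$, which is the one that appears in
\eqref{eq:iso}, is the subject of the present paper. Throughout, we set $\deg(u,U,y)=0$ for
$y\in u(\partial U)$, and $L^{p,q}$ denotes the Lorentz space, so that $L^{p,p}=L^p$.

\begin{theorem}\label{thm:main}
Let $0<\alpha\le1$, $n-1\le d<n\alpha$, $p=n\alpha/d$ and $u\in C^{0,\alpha}(U;\R^n)$.
\begin{itemize}
\item[(i)] Assume that $d=n-1$ and $U$ has finite perimeter, or that $\partial U$ is Ahlfors
$d$-regular. Then $\deg(u,U,\cdot)\in L^p(\R^n)$. More precisely, for every $q\in(1,\infty]$,
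\begin{equation}\label{eq:main}
\|\deg(u,U,\cdot)\|_{L^{p,q}}\le C(n,U,\alpha,d,q)\,[u]_\alpha^{n/p}.
\end{equation}
In the first case, the constant can be taken to be $C(n,\alpha,q)\Per(U)$.
\item[(ii)] If $\partial U$ is Ahlfors $d$-regular, then for $1<s<p$ and
$\beta=\frac ns-\frac d\alpha$,
\[
[\deg(u,U,\cdot)]_{W^{\beta,s}}\le C(n,U,\alpha,d,s)\,[u]_\alpha^{d/\alpha}.
\]
\item[(iii)] If $\partial U$ has finite upper $d$-dimensional Minkowski content, then
\eqref{eq:main} holds with $q=\infty$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) apply to Lipschitz domains and to the Koch snowflake. A closed planar curve
$\gamma$ of finite $\varrho$-variation, $1\le\varrho<2$, has a $1/\varrho$-H\"older
parametrization with seminorm at most $C\|\gamma\|_{\varrho\text{-var}}$, see
\cite[Chapter 5]{FV}. Hence (i), applied to a disk, gives
\begin{equation}\label{eq:curve}
\int_{\R^2}|\operatorname{wind}(\gamma,y)|^{2/\varrho}\dd y
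\le C(\varrho)\|\gamma\|_{\varrho\text{-var}}^2 .
\end{equation}
For $\varrho=1$ this is the Banchoff--Pohl inequality \cite{BP}, up to the constant.

\medskip

Olbermann's theorem has been extended in several directions. De Lellis and Inauen \cite{DI}
proved $W^{\beta,s}$ regularity for $\beta<\frac ns-\frac d\alpha$ and showed that this range
cannot be enlarged beyond its endpoints when $U$ is a ball. They single out the endpoints as a
more delicate matter and discuss them only for Lipschitz maps. Z\"ust \cite{Z} allowed the
components of $u$ to have different exponents $\alpha_i$ and obtained the range
$p<\sum_i\alpha_i/d$. For curves, integrability with every exponent below $2/\varrho$ can be
found in \cite{G,Sa}. The closest result to ours that we know is due to Bouafia \cite{B}: if
$d>n-1$ and $\chi_U\in W^{n-d,1}$, then the degree is in $W^{n-d/\alpha,1}$. This is a critical
estimate, but it applies neither to a Lipschitz domain with $d=n-1$ nor to the snowflake at its
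own dimension (for the latter see \cite{L}). For Lipschitz domains its conclusion is in fact
false at $d=n-1$, by Theorem \ref{thm:ex} below. To our knowledge, the critical $L^p$ estimate
for $\alpha<1$ is new even for the disk.

\medskip

Theorem \ref{thm:main} is a special case of a result for arbitrary open sets, which has a
converse. A \emph{packing} is a finite family $\F$ of open balls with radii in
$\{2^{-k}:k\in\Z\}$ whose concentric doubles $2B$ are pairwise disjoint. We write $\F_k$ for
the balls of radius $2^{-k}$ in $\F$. For $0<d<n$ and $1\le r\le\infty$ we set
\begin{gather*}
m(B)=\min\{|B\cap U|,|B\setminus U|\},\qquad
b_k(\F)=2^{k(n-d)}\sum_{B\in\F_k}m(B),\\
P_{d,r}(U)=\sup_{\F}\big\|(b_k(\F))_{k\in\Z}\big\|_{\ell^r}.
\end{gather*}
The number $P_{d,r}(U)$ is nonincreasing in $r$. We will see in Lemma \ref{lem:P} that
$P_{d,\infty}(U)$ is comparable to $\sup_{h\neq0}|h|^{d-n}|U\triangle(U+h)|$, which for $d>n-1$
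is the seminorm of $\chi_U$ in $B^{n-d}_{1,\infty}$. For $d=n-1$, all $P_{d,r}(U)$ are
comparable to $\Per(U)$.

\begin{theorem}\label{thm:gen}
Let $\alpha_1,\dots,\alpha_n\in(0,1]$, $\tau=\sum_i\alpha_i$, $0<d<\tau$ and $p=\tau/d$. Let
$\mathcal C$ be the set of maps $u:U\to\R^n$ with $u^i\in C^{0,\alpha_i}(U)$ for all $i$.
\begin{itemize}
\item[(i)] Let $1\le r<q\le\infty$ or $r=q=\infty$, and assume $P_{d,r}(U)<\infty$. Then for
all $u\in\mathcal C$,
\begin{equation}\label{eq:lor}
\|\deg(u,U,\cdot)\|_{L^{p,q}}\le C\,P_{d,r}(U)\prod_{i=1}^n[u^i]_{\alpha_i}^{1/p}.
\end{equation}
If moreover $\alpha_i=\alpha$ for all $i$, $|u(\partial U)|=0$, $1<s<p$ and
$\beta=\frac ns-\frac d\alpha$, then
\begin{equation}\label{eq:bes}
[\deg(u,U,\cdot)]_{B^\beta_{s,q}}\le C\,P_{d,r}(U)\,[u]_\alpha^{d/\alpha}.
\end{equation}
The constants depend only on $n$ and the exponents.
\item[(ii)] Let $1\le q\le\infty$, and assume $|\partial U|=0$ and $P_{d,q}(U)=\infty$. Then
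there is $u\in\mathcal C$ with $|u(\partial U)|=0$ and $\deg(u,U,\cdot)\notin L^{p,q}$.
\end{itemize}
\end{theorem}

For sets with $|\partial U|=0$ this contains two equivalences. The degree is in $L^{p,\infty}$
for all $u\in\mathcal C$ if and only if $P_{d,\infty}(U)<\infty$. If $\tau>n-1$, it is in
$L^{\tau/(n-1)}$ for all $u\in\mathcal C$ if and only if $U$ has finite perimeter. We also
obtain the range of integrability for each individual set. Put
\[
d_*=\inf\big(\{d:P_{d,\infty}(U)<\infty\}\cup\{n\}\big),\qquad
r_*=\inf\{r:P_{d_*,r}(U)<\infty\},
\]
where $r_*$ is only needed if $d_*<n$, and $\inf\emptyset=\infty$. The number $d_*$ is the
dimension that Visintin \cite{V} defined by means of fractional perimeters. It is at most the
upper box dimension of $\partial U$.

\begin{corollary}\label{cor}
Let $|\partial U|=0$, $0<\alpha\le1$ and $1<p<\infty$. The assertion
\[
\deg(u,U,\cdot)\in L^p(\R^n)\quad\text{for all }u\in C^{0,\alpha}(U;\R^n)
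\]
is true if $p<n\alpha/d_*$ or $p=n\alpha/d_*>r_*$. It is false if $p>n\alpha/d_*$ or
$p=n\alpha/d_*<r_*$.
\end{corollary}

The case $p<n\alpha/d_*$ is essentially contained in \cite{B}. At most one pair $(\alpha,p)$
is left undecided for a given $U$.

\medskip

To prove Theorem \ref{thm:gen} (i), we extend the degree to a smooth function on a half space.
The use of such extensions to estimate Jacobians is borrowed from \cite{BN,O}. The oscillation
of our extension on a Whitney box is controlled by the amount of boundary that $u$ maps close
to that box. Adding these bounds scale by scale only gives the weak estimate: if $u$ sends a
large part of $\partial U$ to one point, then this part is counted at every scale. We therefore
call a box \emph{heavy} if it carries more than half of the weight of a large neighborhood.
Heavy boxes occur only in small isolated clusters, and since $n\ge2$ one can walk around them.
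Along any nested chain of the remaining boxes, the weight decays geometrically. This dichotomy
is modeled on the heavy and light edges of Sleator and Tarjan \cite{ST}. The principle that an
endpoint estimate improves once concentration at a point is shown to be harmless also underlies
\cite{ASW,St}. For the description of $BV$-type spaces by packings, see \cite{BB}.

\medskip

Our last theorem shows that the restrictions on $q$ above are needed.

\begin{theorem}\label{thm:ex}
Let $0<\alpha<1$, $n-1\le d<n\alpha$ and $p=n\alpha/d$.
\begin{itemize}
\item[(i)] If $d=n-1$ and $U$ is any Lipschitz domain, there is $u\in C^{0,\alpha}(U;\R^n)$ with
$\deg(u,U,\cdot)\notin L^{p,1}$. In particular, $\deg(u,U,\cdot)\notin W^{n-d/\alpha,1}$.
\item[(ii)] If $d>n-1$, there is a set $U$ whose boundary has box dimension $d$ and finite upper
$d$-dimensional Minkowski content, such that for every $q\in[1,\infty)$ some
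$u\in C^{0,\alpha}(U;\R^n)$ has $\deg(u,U,\cdot)\notin L^{p,q}$.
\item[(iii)] If $d>n-1$ and $1\le q<\infty$, there are a set $U$ with $|\partial U|=0$ and
$P_{d,q}(U)<\infty$, and $u\in C^{0,\alpha}(U;\R^n)$, such that $\deg(u,U,\cdot)\notin L^{p,q}$.
\end{itemize}
In all three cases $|u(\partial U)|=0$.
\end{theorem}

Thus for Lipschitz domains and $\frac{n-1}n<\alpha<1$, the endpoint estimate of \cite{DI} holds
exactly when $s>1$. By (iii), the necessary condition $P_{d,p}(U)<\infty$ is not sufficient for
the $L^p$ estimate if $d>n-1$. We do not give a criterion for the one pair left out in
Corollary \ref{cor}.

\medskip

Section \ref{sec:pre} recalls the function spaces and the properties of the degree that we use,
and compares $P_{d,r}$ with familiar quantities. Theorem \ref{thm:gen} (i) and Theorem
\ref{thm:main} are proved in Section \ref{sec:upper}. Theorem \ref{thm:gen} (ii) and Corollary
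\ref{cor} are proved in Section \ref{sec:lower}, and Theorem \ref{thm:ex} in Section
\ref{sec:ex}.

\subsection*{Notation}
We write $|E|$ for Lebesgue measure, $\Hm$ for surface measure, $\chi_E$ for the characteristic
function of $E$, and $[\,\cdot\,]_\alpha$ for the $\alpha$-H\"older seminorm. Real valued
H\"older functions on $U$ are extended to $\R^n$ with the same seminorm. The concentric dilate
of a ball or cube $B$ by the factor $\lambda$ is $\lambda B$. A compact set is Ahlfors
$d$-regular if it carries a finite measure for which the balls of radius $t\le1$ centered on the
set have measure comparable to $t^d$. It has finite upper $d$-dimensional Minkowski content if
its $t$-neighborhood has measure $O(t^{n-d})$ as $t\to0$. Unless stated otherwise, the positive
constants $C,c$ depend only on $n$ and the exponents, and they may vary between occurrences.

\section{Preliminaries}\label{sec:pre}

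\subsection{Lorentz and Besov spaces}
Let $g^*$ be the decreasing rearrangement of $|g|$, and
$g^{**}(\lambda)=\lambda^{-1}\int_0^\lambda g^*$. For $1<p<\infty$ and $1\le q\le\infty$, one sets
$\|g\|_{L^{p,q}}=\|\lambda^{1/p}g^*(\lambda)\|_{L^q(\mathrm d\lambda/\lambda)}$. If
$(\lambda_k)_{k\in\Z}$ is a positive geometric sequence with ratio $2^{-\tau}$, then by
monotonicity and Hardy's inequality (see \cite[Chapter 4]{BS})
\begin{equation}\label{eq:disc}
\|g\|_{L^{p,q}}\approx\big\|(\lambda_k^{1/p}g^*(\lambda_k))_k\big\|_{\ell^q}
\approx\big\|(\lambda_k^{1/p}g^{**}(\lambda_k))_k\big\|_{\ell^q}.
\end{equation}
Also, $\int_E|g|\le|E|\,g^{**}(|E|)$. For $0<\beta<1$ the Besov seminorm is
\[
[g]_{B^\beta_{s,q}}=\Big\|\delta^{-\beta}\sup_{|z|\le\delta}\|g(\cdot+z)-g\|_{L^s}
\Big\|_{L^q(\mathrm d\delta/\delta)}.
\]
For $q=s$ it is equivalent to the Gagliardo seminorm of $W^{\beta,s}$. We have
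$W^{\beta,1}(\R^n)\subset L^{n/(n-\beta),1}(\R^n)$, see \cite{P}.

\subsection{Properties of the Brouwer degree}
We refer to \cite{FG} for the following facts. The degree is locally constant in
$y\notin u(\partial U)$, and it is invariant under homotopies that avoid $y$ on $\partial U$. In
particular, $\deg(u_j,U,y)\to\deg(u,U,y)$ for such $y$ if $u_j\to u$ uniformly. The degree is
additive over the connected components of $U$. The formula
\begin{equation}\label{eq:cov}
\int_{\R^n}\varphi(y)\deg(u,U,y)\dd y=\int_U\varphi(u)\det Du\dd x
\end{equation}
holds if $u$ is smooth and $\varphi\in C_c^\infty(\R^n\setminus u(\partial U))$. It also holds if
$u$ is Lipschitz, $|\partial U|=0$ and $\varphi$ is a bounded Borel function.

If $\partial U$ is covered by $N$ balls of radius $t$, then evidently
\begin{equation}\label{eq:null}
|u(\partial U)|\le CNt^{n\alpha}[u]_\alpha^n .
\end{equation}
So $u(\partial U)$ is a null set if $n\alpha>d$ and $\partial U$ is Ahlfors $d$-regular.

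\subsection{Packings}
Let $f=\chi_U$. The quantity $m(B)$ increases with $B$, vanishes unless $B$ meets $\partial U$,
and is at most $\int_B|f-a|$ for every $a\in\R$. Large balls are harmless, because
\begin{equation}\label{eq:large}
b_k(\F)\le2^{k(n-d)}|U|.
\end{equation}
We will often use that a finite family of balls of radius $2^{-k}$ whose centers are
$2^{-k-1}$-separated is a union of $C(n)$ packings.

\begin{lemma}\label{lem:P}
Let $0<d<n$.
\begin{itemize}
\item[(i)] $P_{d,\infty}(U)\approx\sup_{h\ne0}|h|^{d-n}|U\triangle(U+h)|$. In particular,
$P_{d,\infty}(U)=\infty$ if $d<n-1$, and $P_{d,\infty}(U)<\infty$ if $\partial U$ has finite
upper $d$-dimensional Minkowski content.
\item[(ii)] $P_{n-1,r}(U)\approx\Per(U)$ for all $r\in[1,\infty]$.
\item[(iii)] $P_{d,1}(U)<\infty$ if $\partial U$ is Ahlfors $d$-regular, or if
$P_{d',\infty}(U)<\infty$ for some $d'<d$.
\end{itemize}
\end{lemma}

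\begin{proof}
(i) We have $m(B)\le|B|^{-1}\int_B\int_B|f(x)-f(x')|\dd x\dd x'$. Summing over $B\in\F_k$ gives
\[
\sum_{B\in\F_k}m(B)\le C2^{kn}\int_{|h|<2^{1-k}}|U\triangle(U+h)|\dd h,
\]
which is one inequality. Conversely, let $2^{-k-2}<|h|\le2^{-k-1}$, and let $B$ have radius
$2^{-k}$. If $x\in\frac12B$ and $f(x+h)\ne f(x)$, then one of the points $x$, $x+h$ lies in the
smaller of the sets $B\cap U$, $B\setminus U$. Hence $\int_{\frac12B}|f(\cdot+h)-f|\le2m(B)$.
Summing over the balls centered in a maximal $2^{-k-1}$-separated set gives the other inequality.
If $d<n-1$, finiteness would force $Df=0$, which is impossible. The last claim holds because
$U\triangle(U+h)$ lies within distance $|h|$ of $\partial U$.

(ii) For $d=n-1$, the supremum in (i) is comparable to $\Per(U)$. On the other hand,
Poincar\'e's inequality gives $m(B)\le C2^{-k}|Df|(B)$ for $B\in\F_k$, and so
$P_{n-1,1}(U)\le C\Per(U)$.

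(iii) By \eqref{eq:large} it is enough to sum over $k\ge0$. In the first case, if $B\in\F_k$ and
$m(B)>0$, then $2B$ contains a ball of radius $2^{-k}$ centered on $\partial U$. Therefore
$2^{k(n-d)}m(B)\le C2^{-kd}\le C(U)\sigma(2B)$, where $\sigma$ is the regular measure. In the
second case, $b_k(\F)\le2^{-k(d-d')}P_{d',\infty}(U)$.
\end{proof}

We also need a weak version of $m$, namely
\[
\tilde m(B)=\sup\Big\{\int_U\partial_i\theta\dd x:\ 1\le i\le n,\ \theta\in C_c^\infty(B),\
|\nabla\theta|\le1\Big\}.
\]
It increases with $B$, and $\tilde m\le m$ because $\int_B\partial_i\theta=0$. Fix a nonnegative
$\eta\in C_c^\infty(B(0,1))$ with integral $1$, and let $\eta_t=t^{-n}\eta(\cdot/t)$ and
$f_t=f*\eta_t$. Since $\partial_t\eta_t=-\dv\big(\frac xt\eta_t\big)$, we have
\begin{equation}\label{eq:ft}
|\partial_tf_t(x)|+|\nabla f_t(x)|\le Ct^{-n-1}\tilde m(B(x,t))\le Ct^{-n-1}m(B(x,t)).
\end{equation}

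\section{Proof of Theorem \ref{thm:gen} (i) and Theorem \ref{thm:main}}\label{sec:upper}

After rescaling the coordinates of the target, we may assume $[u^i]_{\alpha_i}\le1$ for all $i$.
Since $P_{d,\infty}\le P_{d,r}$, we may also assume that either $r<q<\infty$ or $r=q=\infty$.
We write $P=P_{d,r}(U)$.

For $k\in\Z$, consider the norm $|y|_k=\max_i2^{k\alpha_i}|y_i|$ on the target. Let $\Rc_k$ be the
standard grid of half-open boxes with side lengths $2^{-\lceil k\alpha_i\rceil}$,
$i=1,\dots,n$. The grid $\Rc_{k+1}$ refines $\Rc_k$. Measured in $|\cdot|_k$, the sides of
$R\in\Rc_k$ have lengths in $(\frac12,1]$, so $|R|\approx2^{-k\tau}$. We denote the center of
$R\in\Rc_k$ by $y_R$ and put
\[
R^\lambda=\{y:|y-y_R|_k<\lambda\},\qquad
\mu(R)=\sup\{b_{k-1}(\F):u(2B)\subset R^8\text{ for all }B\in\F\},
\]
the supremum being over packings. Boxes from different grids are regarded as different.

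\subsection{Extending the degree to a half space}

\begin{lemma}\label{lem:G}
There is a smooth function $G:\R^n\times(0,\infty)\to\R$ with the following properties.
\begin{itemize}
\item[(i)] $G(\cdot,t)\to0$ uniformly as $t\to\infty$.
\item[(ii)] If $y_0\notin u(\partial U)$, then $G(y,t)=\deg(u,U,y_0)$ for $(y,t)$ close to
$(y_0,0)$.
\item[(iii)] For $R\in\Rc_k$, the oscillation of $G$ on $\overline R\times[2^{-k-1},2^{-k}]$ is at
most $C2^{kd}\mu(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_t=u*\eta_t$. Then $|u_t^i-u^i|\le t^{\alpha_i}$ and
$|\nabla u_t^i|+|\partial_tu_t^i|\le Ct^{\alpha_i-1}$. Fix $\varphi\in C_c^\infty((-1,1)^n)$ with
integral $1$, and define $v=v(x,y,t)$ and $G$ by
\[
v^i=t^{-\alpha_i}(u_t^i(x)-y_i),\qquad
G(y,t)=\int_{\R^n}f_t\,\varphi(v)\det D_xv\dd x .
\]
Since $|D_xv|\le C/t$, we have $|G|\le Ct^{-n}|U|$, which gives (i).

If $(y,t)$ is close to $(y_0,0)$, then $\varphi(v)$ vanishes within distance $t$ of $\partial U$,
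and elsewhere $f_t=\chi_U$. By \eqref{eq:cov}, $G(y,t)$ is then an average of
$\deg(u_t,U,\cdot)$ over a small box around $y$. On this box the degree equals
$\deg(u,U,y_0)$. This proves (ii).

Let $\lambda$ be one of the variables $t,y_1,\dots,y_n$. The pull-back of the $n$-form
$\varphi(z)\dd z$ under $(x,\lambda)\mapsto v$ is closed, that is,
\[
\partial_\lambda\big(\varphi(v)\det D_xv\big)
=\dv_x\big(\varphi(v)\operatorname{adj}(D_xv)\,\partial_\lambda v\big).
\]
Integration by parts gives
\[
\partial_\lambda G=\int_{\R^n}\varphi(v)\Big(\partial_\lambda f_t\,\det D_xv
-\nabla f_t\cdot\operatorname{adj}(D_xv)\,\partial_\lambda v\Big)\dd x .
\]
Let $y\in\overline R$ and $2^{-k-1}\le t\le2^{-k}$. At points where $\varphi(v)\ne0$, we have
$|\partial_tv|\le C/t$, $|\partial_{y_i}v|=t^{-\alpha_i}$ and $|u(x)-y_R|_k<3$. So by
\eqref{eq:ft},
\[
t|\partial_tG|+\sum_it^{\alpha_i}|\partial_{y_i}G|\le C2^{2kn}\int_Xm(B(x,2^{-k}))\dd x,
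\]
where $X$ is the bounded set of all $x$ with $|u(x)-y_R|_k<3$ and $m(B(x,2^{-k}))>0$. Choose a
maximal $2^{-k}$-separated set $\{x_j\}\subset X$, and let $B_j=B(x_j,2^{1-k})$. The right hand
side is at most $C2^{kn}\sum_jm(B_j)$. The $B_j$ form a union of $C(n)$ packings, and
$u(2B_j)\subset R^8$ by the H\"older condition. Hence $2^{kn}\sum_jm(B_j)\le C2^{kd}\mu(R)$, and
(iii) follows.
\end{proof}

\subsection{Light and heavy boxes}
If $r<\infty$, we define for $E\subset\R^n$
\[
w(E)=\sup\Big\{\sum_kb_k(\F)^r:\ u(2B)\subset E\text{ for all }B\in\F\Big\}\le P^r .
\]
This set function is monotone, and $\mu(R)^r\le w(R^8)$. If $E\cap E'=\emptyset$, then the union
of a packing admissible for $E$ and one admissible for $E'$ is again a packing. As $r\ge1$, it
follows that
\begin{equation}\label{eq:super}
w(E)+w(E')\le w(E\cup E')\qquad\text{if }E\cap E'=\emptyset .
\end{equation}

\begin{definition}
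If $r<\infty$, a box $R$ is \emph{light} if $w(R^9)\le\frac12w(R^{200})$, and \emph{heavy}
otherwise. If $r=\infty$, all boxes are light.
\end{definition}

The next two lemmas show that the light boxes are summable, and that the heavy ones can be
ignored.

\begin{lemma}\label{lem:light}
Let $1<s<\infty$ and $a_k=\big(\sum_{R\in\Rc_k\text{ light}}\mu(R)^s\big)^{1/s}$. Then
$\|(a_k)_k\|_{\ell^q}\le CP$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be a family of boxes for which the sets $R^8$ are pairwise disjoint. Take
almost optimal packings in the definition of $\mu(R)$ for finitely many $R\in\mathcal S$. Their
union is a packing. Therefore
\begin{equation}\label{eq:disj}
\Big\|\Big(\sum_{R\in\mathcal S\cap\Rc_k}\mu(R)\Big)_k\Big\|_{\ell^r}\le P .
\end{equation}
Each $\Rc_k$ splits into $32^n$ such families, according to the position of a box in the grid
modulo $32$. This proves the lemma if $r=q=\infty$.

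Now let $r<q<\infty$. For $j\ge0$, let $\mathcal L_j$ be the family of light boxes with
\[
2^{-j-1}P^r<w(R^9)\le2^{-j}P^r .
\]
Every light box with $\mu(R)>0$ belongs to some $\mathcal L_j$, and $\mu\le2^{-j/r}P$ on
$\mathcal L_j$. Fix an integer $M$ with $2^{M\min_i\alpha_i}\ge208$. Suppose that $R\in\Rc_k$ and
$S\in\Rc_l$ are light, $l\ge k+M$, and $R^8\cap S^8\ne\emptyset$. Then $S^{200}\subset R^9$, so
\[
w(S^9)\le\tfrac12w(S^{200})\le\tfrac12w(R^9).
\]
Thus $R$ and $S$ cannot belong to the same $\mathcal L_j$. Sorting the boxes also by $k$ modulo
$M$, we split $\mathcal L_j$ into $32^nM$ families to which \eqref{eq:disj} applies. So the
numbers $\sigma_{j,k}=\sum_{R\in\mathcal L_j\cap\Rc_k}\mu(R)$ satisfy
$\|(\sigma_{j,k})_k\|_{\ell^r}\le CP$.

Let $\vartheta=\max\{1/s,r/q\}<1$. Since $s\ge1/\vartheta$,
\[
\Big(\sum_{R\in\mathcal L_j\cap\Rc_k}\mu(R)^s\Big)^{1/s}
\le\Big(\sum_{R\in\mathcal L_j\cap\Rc_k}\mu(R)^{1/\vartheta}\Big)^{\vartheta}
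\le(2^{-j/r}P)^{1-\vartheta}\sigma_{j,k}^\vartheta .
\]
Since $\vartheta q\ge r$, the $\ell^q$ norm in $k$ of the right hand side is at most
$C2^{-j(1-\vartheta)/r}P$. It remains to sum over $j$.
\end{proof}

For $R\in\Rc_k$, let $c_R$ be a median of $G(\cdot,2^{-k})$ on $R^{80}$. This means that each of
the inequalities $G(\cdot,2^{-k})>c_R$ and $G(\cdot,2^{-k})<c_R$ holds on at most half of
$R^{80}$.

\begin{lemma}\label{lem:heavy}
Let $R\in\Rc_k$, $R'\in\Rc_{k+1}$ and $R'\subset R$. Then
\[
|c_{R'}-c_R|\le C2^{kd}\sum\big\{\mu(S):\ S\in\Rc_k\text{ light},\ |y_S-y_R|_k<82\big\}.
\]
\end{lemma}

\begin{proof}
Let $\Omega=R^{81}$. Suppose that $S,T\in\Rc_k$ are heavy and meet $\Omega$, with
$w(S^9)\le w(T^9)$. Then $|y_S-y_T|_k<163$, so $S^9\cup T^9\subset S^{200}$. If $S^9$ and $T^9$
were disjoint, \eqref{eq:super} would give $w(S^{200})\ge2w(S^9)$, and $S$ would be light. Hence
$|y_S-y_T|_k<18$. It follows that all heavy boxes of $\Rc_k$ that meet $\Omega$ are contained in
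one set of the form $Z=\{y:|y-z|_k\le19\}$.

The set $\Omega\setminus Z$ is connected, because $n\ge2$ and $Z$ is shorter than $\Omega$ in
each coordinate direction. Therefore
\[
I=G\big((\Omega\setminus Z)\times[2^{-k-1},2^{-k}]\big)
\]
is an interval. It is covered by the intervals $G(\overline S\times[2^{-k-1},2^{-k}])$, where
$S\in\Rc_k$ is light and meets $\Omega$. By Lemma \ref{lem:G} (iii), the length of $I$ is bounded
by the right hand side of the claim.

Both $R^{80}$ and $(R')^{80}$ are contained in $\Omega$. Since $\tau\le n$, both have measure at
least $80^n2^{-k\tau}>2\cdot38^n2^{-k\tau}=2|Z|$. So $G(\cdot,2^{-k})$ takes values in $I$ on
more than half of $R^{80}$, and $G(\cdot,2^{-k-1})$ does so on more than half of $(R')^{80}$.
Hence $c_R,c_{R'}\in I$.
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Theorem \ref{thm:gen} (i)]
Write $g=\deg(u,U,\cdot)$, and set $g_k=\sum_{R\in\Rc_k}c_R\chi_R$ and $h_k=g_{k+1}-g_k$. By
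Lemma \ref{lem:G} (i) and (ii),
\begin{equation}\label{eq:sum}
g=\sum_{k\in\Z}h_k\qquad\text{on }\R^n\setminus u(\partial U).
\end{equation}
In particular, $|g|\le\sum_k|h_k|$ everywhere. Fix $s\in(1,p)$, and let $a_k$ be as in Lemma
\ref{lem:light}. The sum in Lemma \ref{lem:heavy} has at most $C(n)$ terms, and each $S$ occurs
for at most $C(n)$ boxes $R$. Thus, with $\gamma=\tau/s-d>0$,
\begin{equation}\label{eq:hk}
\|h_k\|_{L^\infty}\le C2^{kd}a_k,\qquad\|h_k\|_{L^s}\le C2^{-k\gamma}a_k .
\end{equation}
Let $\lambda_l=2^{-l\tau}$, so that $\lambda_l^{1/p}=2^{-ld}$. By Chebyshev's inequality,
\begin{align*}
\lambda_l^{1/p}g^*(\lambda_l)
&\le\lambda_l^{1/p}\Big(\sum_{k\le l}\|h_k\|_{L^\infty}
+\lambda_l^{-1/s}\sum_{k>l}\|h_k\|_{L^s}\Big)\\
&\le C\sum_{k\le l}2^{-(l-k)d}a_k+C\sum_{k>l}2^{-(k-l)\gamma}a_k .
\end{align*}
The right hand side is the convolution of $(a_k)$ with a summable sequence. So \eqref{eq:lor}
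follows from \eqref{eq:disc} and Lemma \ref{lem:light}.

Under the assumptions of \eqref{eq:bes}, the identity \eqref{eq:sum} holds almost everywhere,
and $\gamma=\alpha\beta$. Lemma \ref{lem:P} (i) gives $d\ge n-1$, so $\beta s=n-sd/\alpha<1$.
The function $h_k$ is constant on the cubes of a grid with mesh comparable to $2^{-k\alpha}$,
and therefore
\[
\|h_k(\cdot+z)-h_k\|_{L^s}\le C\min\{1,2^{k\alpha}|z|\}^{1/s}\|h_k\|_{L^s}.
\]
Together with \eqref{eq:hk}, this yields
\[
2^{l\alpha\beta}\sup_{|z|\le2^{-l\alpha}}\|g(\cdot+z)-g\|_{L^s}
\le C\sum_{k\le l}2^{-(l-k)\alpha(1/s-\beta)}a_k+C\sum_{k>l}2^{-(k-l)\alpha\beta}a_k .
\]
Taking the $\ell^q$ norm in $l$, we obtain \eqref{eq:bes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Theorem \ref{thm:gen} (i) with Lemma \ref{lem:P}. For (i), take $r=1$. For (ii), take
$r=1$ and $q=s$, and recall \eqref{eq:null}. For (iii), take $r=q=\infty$.
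\end{proof}

\section{Proof of Theorem \ref{thm:gen} (ii) and Corollary \ref{cor}}\label{sec:lower}

We define $\tilde b_k(\F)$ and $\tilde P_{d,q}(U)$ in the same way as $b_k(\F)$ and
$P_{d,q}(U)$, with $\tilde m$ in place of $m$.

\begin{lemma}\label{lem:tilde}
$P_{d,q}(U)\le C\tilde P_{d,q}(U)$.
\end{lemma}

\begin{proof}
Let $B$ have radius $2^{-k}$, let $t_0=2^{-k-4}$, and let $a$ be the mean of $f_{t_0}$ on $B$.
By Poincar\'e's inequality and \eqref{eq:ft},
\begin{align*}
m(B)\le\int_B|f-a|
&\le\int_0^{t_0}\!\!\int_B|\partial_tf_t|\dd x\dd t+C2^{-k}\int_B|\nabla f_{t_0}|\dd x\\
&\le C\sum_{j\ge4}2^{(k+j)n}\int_B\tilde m(B(x,2^{-k-j}))\dd x
\le C\sum_{j\ge4}\sum_{x\in X_j(B)}\tilde m(B(x,2^{1-k-j})),
\end{align*}
where $X_j(B)$ is a maximal $2^{-k-j}$-separated subset of $B$. The doubles of the balls in the
last sum lie in $2B$. So if $j$ is fixed and $B$ runs through a packing $\F$, these balls form a
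union of $C(n)$ packings $\F^{j,i}$. We obtain
\[
b_k(\F)\le C\sum_{j\ge4}2^{-j(n-d)}\sum_i\tilde b_{k+j-1}(\F^{j,i}).
\]
Since $d<n$, the claim follows on taking $\ell^q$ norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen} (ii)]
\emph{Step 1: a map for each packing.} Let $A_k=\operatorname{diag}(2^{-k\alpha_i})$ and
$\Omega_k=A_k(e_1+[-2\e,2\e]^n)$, where $e_1=(1,0,\dots,0)$. We fix $\e\in(0,\frac14)$,
depending on $\alpha_1$, so small that the $\Omega_k$ are pairwise disjoint. Let
$\zeta\in C_c^\infty(B(0,\frac32))$ and $\xi\in C_c^\infty(B(0,2))$ take values in $[0,1]$, with
$\zeta=1$ on $B(0,1)$ and $\xi=1$ on $B(0,\frac32)$.

For a ball $B=B(x_0,2^{-k})$, choose $i$ and $\theta$ as in the definition of $\tilde m$ with
$\int_U\partial_i\theta\ge\frac12\tilde m(B)$. Writing $z=2^k(x-x_0)$, we put
\[
\psi^i=2^k\theta(x),\qquad\psi^j=\zeta(z)z_j\ \ (j\ne i),\qquad
u_B=A_k\big(\xi(z)e_1+\e\psi\big).
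\]
Then $u_B\in C_c^\infty(2B;\R^n)$ and $[u_B^j]_{\alpha_j}\le C$ for all $j$. We have
$\det Du_B=\e^n2^{k(n-\tau)}\partial_i\theta$, and $u_B\in\Omega_k$ wherever this determinant is
nonzero.

For a packing $\F$, let $u_\F=\sum_{B\in\F}u_B$. The supports are disjoint, so
$[u_\F^j]_{\alpha_j}\le C$. By \eqref{eq:cov},
\begin{equation}\label{eq:low}
\int_{\Omega_k}\deg(u_\F,U,y)\dd y=\sum_{B\in\F_k}\int_U\det Du_B\dd x
\ge c\,2^{k(d-\tau)}\tilde b_k(\F).
\end{equation}

\emph{Step 2: an infinite packing.} By Lemma \ref{lem:tilde}, $\tilde P_{d,q}(U)=\infty$. So
there is a point $x_*\in\partial U$ such that, for every $\delta>0$, the norm
$\|(\tilde b_k(\F))_k\|_{\ell^q}$ is unbounded among packings whose doubled balls lie in
$B(x_*,\delta)$. Otherwise a finite cover of $\partial U$ would control the contribution of the
small balls, and \eqref{eq:large} that of the large ones.

At most two balls in a packing have $x_*\in\overline{2B}$. If $\delta\le1$, removing them changes
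the norm by at most $C$. Hence we can inductively choose packings $\F^j$ and radii
$\delta_j\downarrow0$ such that $\|(\tilde b_k(\F^j))_k\|_{\ell^q}\ge j$ and the doubled balls of
$\F^j$ lie in $B(x_*,\delta_j)\setminus B(x_*,\delta_{j+1})$.

\emph{Step 3: conclusion.} Let $u=\sum_ju_{\F^j}$. The supports are still disjoint, so
$u\in\mathcal C$. As $u$ is smooth away from $x_*$, we have $|u(\partial U)|=0$. Let
$g=\deg(u,U,\cdot)$. For fixed $k$ and large $J$, the maps $u$ and $\sum_{j\le J}u_{\F^j}$
differ only at points where both have modulus less than $\dist(0,\Omega_k)$. By homotopy
invariance, their degrees agree on $\Omega_k$. With $\lambda_k=|\Omega_k|=(4\e)^n2^{-k\tau}$, we
deduce from \eqref{eq:low} that
\[
\lambda_k^{1/p}g^{**}(\lambda_k)\ge\lambda_k^{1/p-1}\int_{\Omega_k}|g|\ge c\,\tilde b_k(\F^j)
\qquad\text{for all }j,k .
\]
By \eqref{eq:disc}, $g\notin L^{p,q}$.
\end{proof}

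\begin{proof}[Proof of Corollary \ref{cor}]
We apply Theorem \ref{thm:gen} with $d=n\alpha/p$ and $q=p$. If $d>d_*$, then
$P_{d,1}(U)<\infty$ by Lemma \ref{lem:P} (iii). If $d=d_*$ and $p>r_*$, then
$P_{d,r}(U)<\infty$ for some $r<p$. In the other two cases, $P_{d,p}(U)=\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

The maps in (i) and (iii) are sums of bumps. Each bump is locally constant on most of the
boundary, so that this part of the boundary can be used again at a smaller scale.

\subsection{Building blocks}
Fix $\alpha'\in(\alpha,1)$. Consider the self-similar Cantor set in $[-1,1]$ with two pieces of
ratio $2^{-1/\alpha'}<\frac12$. Let $\kappa:\R\to[-1,1]$ be one of the usual piecewise linear
approximations of its Cantor function. Thus $\kappa$ is odd and nondecreasing, $\kappa=1$ on
$[1,\infty)$, and $\kappa=0$ near $0$. The seminorm $[\kappa]_{\alpha'}$ is bounded independently
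of the stage of the approximation. At a late stage, the finitely many intervals on which
$\kappa$ is constant cover as large a proportion of $[-1,1]$ as we wish. We write
$K(x)=(\kappa(x_1),\dots,\kappa(x_n))$.

\begin{lemma}\label{lem:bump}
Let $1\ge\ell_1>\ell_2>\dots$ be powers of $2$.
\begin{itemize}
\item[(i)] Let $(V_i)$ be bounded in $C^{0,\alpha'}(\R^n;\R^n)$. For each $i$, let $v_i$ be a sum
of translates of $\ell_i^\alpha V_i(\cdot/\ell_i)$, at most one of which is nonzero at any point.
Then $\sum_iv_i$ converges uniformly to a map in $C^{0,\alpha}$.
\item[(ii)] Let $a>0$ and $1\le q<\infty$. If for each $i$ we have $g\ge N_i\ge0$ on a set of
measure $a\ell_i^{n\alpha}$, and if $\sum_i(N_i\ell_i^d)^q=\infty$, then $g\notin L^{p,q}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we have $|v_i|\le C\ell_i^\alpha$ and
\[
\sum_i|v_i(x)-v_i(x')|\le C\sum_i\ell_i^\alpha\min\{1,|x-x'|/\ell_i\}^{\alpha'}
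\le C|x-x'|^\alpha .
\]
For (ii), note that $g^*\ge N_i$ on the interval $(a(\ell_i/2)^{n\alpha},a\ell_i^{n\alpha})$.
These intervals are disjoint, and $n\alpha/p=d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex} (i)}
Write $x=(x',x_n)$ and $H=\{x_n<0\}$. After a similarity transformation, there is a bi-Lipschitz
map $\Phi(x)=(x',x_n-\phi(x'))$ such that $\Phi(U)$ and $H$ agree in $(-2,2)^n$. Since
$\det D\Phi=1$, formula \eqref{eq:cov} gives, for Lipschitz maps $v$ supported in $[-1,1]^n$,
\begin{equation}\label{eq:flat}
\int_{\R^n}\varphi(y)\deg(v\circ\Phi,U,y)\dd y=\int_H\varphi(v)\det Dv\dd x .
\end{equation}

Let $h(x)=\max\{1-|x|^2,0\}$ and $\Psi(x)=h(x)(x',1)$. Then $\det D\Psi=h^{n-1}\partial_nh$, and
$\Psi$ is an orientation preserving diffeomorphism from $H\cap B(0,1)$ onto an open set $E$. The
map $V=\Psi\circ K$ is Lipschitz and supported in $[-1,1]^n$, with
$\|V\|_{C^{0,\alpha'}}\le C$. Changing variables in one coordinate at a time, we find
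\begin{equation}\label{eq:V}
\int_H\varphi(V)\det DV\dd x=\int_E\varphi\dd y .
\end{equation}
Moreover, $V$ is constant on $A\times(-\delta,\delta)$, for some $\delta>0$, whenever
$A\subset\R^{n-1}$ is a product of intervals on which $\kappa$ is constant.

We construct Lipschitz maps $u_i$ together with a finite queue of pairwise disjoint open boxes
$A\subset\R^{n-1}$. For each $A$ in the queue, the current map will be constant on some set
$A\times(-\delta,\delta)$. We start with $u_0=0$ and the single box $A_1=(-1,1)^{n-1}$.

In step $i$, we remove the first box $A_i$ from the queue. Let $u_{i-1}=z_i$ on
$A_i\times(-\delta,\delta)$, with $\delta\le1$. Choose a power of two $\ell_i<\delta$, smaller
than all previous ones, and $N_i$ disjoint cubes $x'_Q+(-\ell_i,\ell_i)^{n-1}$ in $A_i$. Set
\[
u_i=u_{i-1}+\sum_Q\ell_i^\alpha V\big((\,\cdot-(x'_Q,0))/\ell_i\big).
\]
Append to the queue the finitely many boxes in these cubes over which the new bumps are constant
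near $\{x_n=0\}$. We choose $\ell_i$, the cubes and the stage of $\kappa$ so that the new boxes
cover all but a fraction $2^{-i-1}$ of $A_i$. In particular,
$N_i(2\ell_i)^{n-1}\ge\frac12\Hm(A_i)$.

The total measure of the queue never drops below $\frac12\Hm(A_1)$, and every box in it is
eventually removed. So all tails of the series $\sum_i\Hm(A_i)$ are at least $\frac12\Hm(A_1)$.
Hence $\sum_iN_i\ell_i^{n-1}=\infty$.

Each bump is added where the previous map is constant. Thus \eqref{eq:flat} and \eqref{eq:V} give
\[
\deg(u_j\circ\Phi,U,\cdot)=\sum_{i\le j}N_i\chi_{z_i+\ell_i^\alpha E}
\qquad\text{almost everywhere.}
\]
By Lemma \ref{lem:bump} (i), $u_j\circ\Phi$ converges uniformly to some $u\in C^{0,\alpha}$, and
$|u(\partial U)|=0$ by \eqref{eq:null}. It follows that $\deg(u,U,\cdot)\ge N_i$ almost
everywhere on $z_i+\ell_i^\alpha E$. By Lemma \ref{lem:bump} (ii), the degree is not in
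$L^{p,1}$, and this space contains $W^{n-d/\alpha,1}$. \qed

\subsection{Proof of Theorem \ref{thm:ex} (ii)}
Define $a>0$ by $1/(1+a)=d-n+1$, and let
\[
s_j=j^{-a},\qquad U=(0,1)^{n-1}\times\bigcup_{j\ge1}(s_{2j},s_{2j-1}).
\]
The gaps $s_j-s_{j+1}$ decrease and are asymptotic to $aj^{-a-1}$. So the $t$-neighborhood of
$\partial U$ has measure $O(t^{a/(1+a)})=O(t^{n-d})$.

For large $j$, let $t_j$ be the power of two with $8t_j\le s_j-s_{j+1}<16t_j$. Choose at least
$ct_j^{1-n}$ balls of radius $t_j$, centered on $(0,1)^{n-1}\times\{s_j\}$, whose doubles are
disjoint and contained in $(0,1)^n$. Each of them has $m(B)=\frac12|B|$, and doubles that belong
to different $j$ are disjoint. For every large $k$, there are at least $c2^{k(d-n+1)}$ indices
$j$ with $t_j=2^{-k}$. This gives at least $c2^{kd}$ balls of radius $2^{-k}$. Hence $\partial U$
has box dimension $d$, and there are packings with $b_k\ge c$ for arbitrarily many $k$. So
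$P_{d,q}(U)=\infty$ for all $q<\infty$, and Theorem \ref{thm:gen} (ii) applies. \qed

\subsection{Proof of Theorem \ref{thm:ex} (iii)}
Let $Q_0=(-1,1)^n$ and $W=\xi K$, where $\xi\in C_c^\infty(2Q_0)$ is a fixed cutoff function
equal to $1$ on $\frac32Q_0$. Since $K$ maps each face of $Q_0$ into itself,
$\deg(W,Q_0,\cdot)=\chi_{Q_0}$. A \emph{patch} is a closed $(n-1)$-dimensional box with dyadic
rational vertices, contained in the relative interior of a face of $Q_0$, near which $W$ is
constant outside $Q_0$. If the stage of $\kappa$ is late enough, finitely many disjoint patches
cover as large a proportion of $\partial Q_0$ as we wish.

\medskip

\emph{Step 1: the construction.} For each $i\ge1$ we will define a family $\Qc_i$ of $N_i$ open
cubes $Q=x_Q+\ell_iQ_0$, a point $z_i$, a number $\nu_i\in(0,1]$ and a probability measure
$\sigma_i$. We write $\hat\sigma_i$ for the normalized surface measure on
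$\bigcup_{Q\in\Qc_i}\partial Q$. The maps will be
\[
u_0=0,\qquad u_i=u_{i-1}+\sum_{Q\in\Qc_i}\ell_i^\alpha W\big((\,\cdot-x_Q)/\ell_i\big),
\]
where the stage of $\kappa$ depends on $i$. The following will hold:
\begin{itemize}
\item[(a)] The cubes $2Q$, $Q\in\Qc_i$, have disjoint closures, which avoid the closures of all
cubes from earlier families. On them, $u_{i-1}=z_i$.
\item[(b)] $\nu_i^{1/q}\le N_i\ell_i^d\le2\nu_i^{1/q}$, and $\sigma_i=\nu_i\hat\sigma_i$ on
$\bigcup_{Q\in\Qc_i}\partial Q$.
\end{itemize}
We again keep a queue. Once $\Qc_i$ is defined, we choose $\kappa$ and disjoint patches that
cover all but a fraction $2^{-i-1}$ of $\partial Q_0$. For each such patch $T$, we append the
set $\bigcup_{Q\in\Qc_i}(x_Q+\ell_iT)$ to the queue. The map $u_i$ takes a single value on an
outer neighborhood of this set, and $\sigma_i$ is a constant multiple of $\Hm$ on it. Both
properties will persist as long as the set stays in the queue.

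We start with $\Qc_1=\{Q_0\}$, $\ell_1=\nu_1=1$, $z_1=0$ and $\sigma_1=\hat\sigma_1$. For
$i\ge2$, remove the first set $S_i$ from the queue. Let $\nu_i=\sigma_{i-1}(S_i)$, and let $z_i$
be the value of $u_{i-1}$ on the outer side of $S_i$. Let $\Gamma_i$ be the union of the
boundaries of the cubes constructed so far. Choose $\e_i\le2^{-i}\ell_{i-1}$ so small that the
closed $\e_i$-neighborhood of $\Gamma_i$ is covered by at most $\e_i^{-n\alpha}/i$ balls of
radius $\e_i$. This is possible because $n\alpha>n-1$.

For a small power of two $\ell_i<\e_i$, divide $S_i$ into $(n-1)$-dimensional cubes of side
$8\ell_i$. On the outer side of each of these, erect a column of $M_i$ cubes of side $8\ell_i$.
Let $\Qc_i$ consist of the concentric cubes of side $2\ell_i$. Choose $M_i$ minimal with
$N_i\ell_i^d\ge\nu_i^{1/q}$. As $\ell_i\to0$, the number $M_i$ grows like $\ell_i^{n-1-d}$, and
the height of the columns decays like $\ell_i^{n-d}$. So for small $\ell_i$, property (a) and the
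inequalities in (b) hold, and the columns have diameter less than $\e_i/4$. Finally, we obtain
$\sigma_i$ from $\sigma_{i-1}$ by spreading the mass at the base of each column uniformly over
the boundaries of the cubes of $\Qc_i$ in that column. This completes (b).

\medskip

\emph{Step 2: the degree.} Let $U$ be the union of all cubes of all families, and let
$u=\lim u_i$. By Lemma \ref{lem:bump} (i), $u\in C^{0,\alpha}$. Since
$\sum_{j\ge i}\e_j/4<\e_i/2$, the boundary $\partial U$ lies within distance $\e_i$ of
$\Gamma_i$ for every $i\ge2$. Hence $|\partial U|=0$, and $|u(\partial U)|=0$ by \eqref{eq:null}.
By (a), we have $u=z_i+\ell_i^\alpha W((\,\cdot-x_Q)/\ell_i)$ on $\overline Q$ for $Q\in\Qc_i$.
So by additivity,
\[
\deg(u,U,\cdot)=\sum_iN_i\chi_{z_i+\ell_i^\alpha Q_0}
\qquad\text{on }\R^n\setminus u(\partial U).
\]
The total $\sigma_i$-measure of the queue is always at least $\frac12$, and every set in it is
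eventually removed. Thus $\sum_i\nu_i=\infty$. By (b) and Lemma \ref{lem:bump} (ii), the degree
is not in $L^{p,q}$.

\medskip

\emph{Step 3: $P_{d,q}(U)$ is finite.} In the steps after the $i$th, mass is moved by a total
distance less than $\e_{i+1}/2$. Therefore $\sigma_i$ converges weakly to a probability measure
$\sigma$ such that
\begin{equation}\label{eq:move}
\nu_i\hat\sigma_i(X)\le\sigma_i(X)\le\sigma\big(\{x:\dist(x,X)<\e_{i+1}/2\}\big)
\end{equation}
for all Borel sets $X$.

Let $B$ be a ball of radius $t$. Since $U$ is the disjoint union of the cubes,
$m(B)\le\sum_Qm_Q(B)$, where $m_Q(B)=\min\{|B\cap Q|,|B\setminus Q|\}$. For $Q\in\Qc_i$, we have
$m_Q(B)=0$ unless $B$ meets $\partial Q$. In that case,
\[
m_Q(B)\le C\min\{t,\ell_i\}^n\le C\min\{t,\ell_i\}\,\Hm\big(\partial Q\cap\tfrac32B\big).
\]
Let $\F$ be a packing, and put $X_k=\bigcup_{B\in\F_k}\frac32B$ and
$Y_k=\bigcup_{B\in\F_k}2B$. With $\omega(t)=\min\{t^{d-n+1},t^{d-n}\}$, the last estimate and (b)
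give
\[
b_k(\F)\le C\sum_i\omega(2^{-k}/\ell_i)\,\nu_i^{1/q}\hat\sigma_i(X_k).
\]
If $2^{-k}\ge\e_{i+1}$, then \eqref{eq:move} yields
\[
\nu_i^{1/q}\hat\sigma_i(X_k)\le\big(\nu_i\hat\sigma_i(X_k)\big)^{1/q}\le\sigma(Y_k)^{1/q}.
\]
As $n-1<d<n$, we have $\sum_{j\in\Z}\omega(2^j)\le C$. So these terms contribute at most
$C\sigma(Y_k)^{1/q}$ to $b_k(\F)$. The sets $Y_k$ are disjoint, and hence this contribution has
$\ell^q$ norm at most $C$. The sum of the remaining terms over all $i$ and $k$ is at most
\[
C\sum_i\ \sum_{k:\,2^{-k}<\e_{i+1}}(2^{-k}/\ell_i)^{d-n+1}
\le C\sum_i(\e_{i+1}/\ell_i)^{d-n+1}\le C .
\]
Thus $P_{d,q}(U)\le C$, and the theorem is proved. \qed

\end{document}
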